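\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ex}{{\rm e}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[The Dieker-Mikosch representation]{An elementary proof of the Dieker-Mikosch representation of Brown-Resnick random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Dieker-Mikosch representation of Brown-Resnick random fields, for an arbitrary
mixing measure, without tilting a Gaussian field. The idea is to read the normalizing factor in
the representation as the density of a normal mixture in Euclidean space.
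\end{abstract}

\maketitle

\section{Introduction}
Brown-Resnick random fields are among the most widely used models for spatial extremes. They go
back to Brown and Resnick \cite{BR} in the Brownian case and to Kabluchko et al.~\cite{KSH} in
general, and they take the form
\begin{equation}\label{eq:eta}
\eta(t)=\sup_{i\ge1}\big(V_i+W_i(t)-\sigma^2(t)/2\big)\,,\qquad t\in\R^d\,.
\end{equation}
Here the $V_i$ form a Poisson process on $\R$ with intensity $\ex^{-v}\,dv$, and the $W_i$ are
independent copies of a centered Gaussian field $W$ with stationary increments and variance
function $\sigma^2$. Dieker and Mikosch \cite{DM} attached to every probability measure $\mu$ on
$\R^d$ another representation of $\eta$, and obtained from it the first exact simulation algorithm
for these fields.

The proofs of their theorem that we know of all go through exponential tilting. In \cite{DM},
following Dieker and Yakir \cite{DY}, the law of $W$ is reweighted by $\ex^{W(t)-\sigma^2(t)/2}$
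for each $t$. The reweighted field is identified from its generating functions, the result is
lifted to path functionals that are invariant under adding constants, and it is then applied to a
suitable quotient and integrated over $t$. Dombry et al.~\cite{DEO} use the same tilted laws for
general max-stable processes, with $\mu$ uniform on a finite set, and Hashorva \cite{H} uses them
for general processes and general $\mu$. Oesting and Strokorb \cite{OS} survey this circle of ideas.

This note gives a proof in which no tilted field has to be constructed or identified. Its core is
that, for a random vector $\xi$ with a positive density $q$ and a function $g\ge0$, the value of
\begin{equation}\label{eq:idea}
\E\,\frac{g(\xi)}{q(\xi)}=\int g(x)\,dx
\end{equation}
does not depend on $q$. When $\mu$ has finite support, the two representations of $\eta$ are two
instances of \eqref{eq:idea} with the same $g$. In one, $q$ is the standard normal density, and in
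the other it is a mixture of translates of that density. The law of large numbers then gives every
other $\mu$. Thus the only Gaussian calculation is the ratio of two normal densities. We need no
generating functions, no Cameron-Martin theorem and no lemma on invariant functionals, and we use
no prior result on Brown-Resnick fields.

Several ingredients are borrowed. Integrals of maxima of translated normal densities define the
storm model of Smith \cite{S}, and the finite-dimensional distributions of $\eta$ are known to have
this form in a space of high enough dimension; see Molchanov and Schmutz \cite[Section~3.1]{MS}.
The latter paper also interprets the angular measure as a law of posterior probabilities, which is
close to our treatment of finitely supported $\mu$. Dividing spectral functions by a sampling
density is the device of Oesting et al.~\cite[Proposition~2.1]{OSZ}. What we add is the reduction
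of the full theorem to \eqref{eq:idea}, by way of a truncated identity that passes from empirical
measures to their limit.

\subsection*{Notation}
Let $\gamma(t)=\frac12\E(W(t)-W(0))^2$ be the variogram of $W$, and put $X=W-\sigma^2/2$. By
$Z,Z_1,Z_2,\ldots$ we denote independent fields distributed as $W-W(0)-\gamma$, and we write
$Z^t(s)=Z(s-t)$. Since $W$ has stationary increments, for every $t\in\R^d$,
\begin{equation}\label{eq:shift}
\big(Z^t(s)\big)_{s\in\R^d}\eqd\big(W(s)-W(t)-\gamma(s-t)\big)_{s\in\R^d}\,,
\end{equation}
where $\eqd$ means equality of the finite-dimensional distributions. The Gaussian fields are
independent of the Poisson points. As their paths are going to be integrated, we take them jointly
measurable in $(t,\omega)$; see also Remark~\ref{rem:meas}.

\section{Representations}
The result to be proved is Theorem~2.1 of \cite{DM}. Its proof is given in Section~\ref{sec:proofs}.

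\begin{theorem}[Dieker and Mikosch]\label{thm:main}
Let $\mu$ be any probability measure on $\R^d$, and let $((T_i,V_i))_{i\ge1}$ be a Poisson process
on $\R^d\times\R$ with intensity $\mu(dt)\times\ex^{-v}\,dv$. Then the field
\[
\zeta(t)=\sup_{i\ge1}\Big(V_i+Z_i(t-T_i)-\log\int_{\R^d}\ex^{Z_i(s-T_i)}\,\mu(ds)\Big)\,,
\qquad t\in\R^d\,,
\]
satisfies $\zeta\eqd\eta$.
\end{theorem}

\begin{remark}
We do not assume that the paths are continuous, that $W(0)=0$, or that covariance matrices are
nonsingular, and there is no moment condition on $\mu$.
\end{remark}

\begin{remark}\label{rem:meas}
The statement makes sense as soon as $Z$ is measurable, and this is all that is needed. Indeed,
the theorem for the measurable field $Z+\gamma$ in the role of $W$ shows that the law of $\zeta$ is
the same for $\mu$ as for a point mass. For a point mass, the proof involves $W$ at finitely many
locations only.
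\end{remark}

As observed in \cite{DM}, the theorem contains the following facts from \cite{KSH}.

\begin{corollary}
The field $\eta$ is stationary with standard Gumbel marginals, and $\gamma$ determines its law.
\end{corollary}
\begin{proof}
For $\mu=\delta_u$ the logarithm vanishes, so $\eta\eqd\sup_i(V_i+Z_i(\cdot-u))$ for every $u$.
Changing $u$ translates the right-hand side, its value at $u$ is $\sup_iV_i$, and its law involves
$\gamma$ alone.
\end{proof}

\section{The simulation algorithm}
The algorithm of \cite{DM} shows the idea of the proof in its plainest form. Let $\mu$ be uniform
on $\{t_1,\ldots,t_n\}$, let $a_1,\ldots,a_n$ be the rows of the square root of the covariance
matrix of $(W(t_j))_j$, and let $\varphi$ be the standard normal density on $\R^n$. By
\eqref{eq:ratios} below, each of $(\eta(t_j))_j$ and $(\zeta(t_j))_j$ is distributed as
\[
\Big(\sup_{i\ge1}\Big(V_i+\log\frac{\varphi(\xi_i-a_j)}{q(\xi_i)}\Big)\Big)_{j=1,\ldots,n}\,,
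\]
where the $\xi_i$ are iid with density $q$. For $\eta$ one takes $q=\varphi$, and for $\zeta$ one
takes $q=n^{-1}\sum_j\varphi(\cdot-a_j)$. With the second choice the logarithm never exceeds
$\log n$. One may therefore run through the $V_i$ in decreasing order and stop once $V_i+\log n$
falls below all $n$ running maxima.

\section{Proofs}\label{sec:proofs}
Fix $t_1,\ldots,t_n\in\R^d$ and $y_1,\ldots,y_n\in\R$. For a measurable $f:\R^d\to\R$, set
\[
M(f)=\max_{j\le n}\ex^{f(t_j)-y_j}\,,\qquad S(f)=\int_{\R^d}\ex^{f(s)}\,\mu(ds)\,.
\]
Let $T$ have law $\mu$ and be independent of $(W,Z)$. Since $\E\ex^{X(s)}=\E\ex^{Z(s)}=1$ for all
$s$, the variable $M(X)$ is integrable, and $S(X)$ and $S(Z^T)$ lie in $(0,\infty)$ almost surely.

The first lemma is the usual formula of de Haan \cite{dH}.

\begin{lemma}\label{lem:void}
If $Y_1,Y_2,\ldots$ are iid real-valued random fields, independent of $(V_i)$, then
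\[
\Pro\Big(\sup_{i\ge1}\big(V_i+Y_i(t_j)\big)\le y_j\ \text{for all } j\le n\Big)=\exp\big(-\E M(Y_1)\big)\,.
\]
\end{lemma}
\begin{proof}
The points $\ex^{-V_i}$ form a unit rate Poisson process on $(0,\infty)$ with iid marks $M(Y_i)$.
The number of $i$ with $\ex^{-V_i}<M(Y_i)$ is thus Poisson with mean $\E M(Y_1)$, and the event in
question is that this number is zero.
\end{proof}

The second lemma treats finitely supported $\mu$. With $c=\infty$ it is exactly \eqref{eq:idea}.
We allow a finite level $c$ because it makes the passage to general $\mu$ immediate.

\begin{lemma}\label{lem:finite}
If $\mu$ has finite support, then for all $c\in(0,\infty]$,
\begin{equation}\label{eq:key}
\E\min\Big\{\frac{M(Z^T)}{S(Z^T)},\,c\Big\}=\E\min\big\{M(X),\,c\,S(X)\big\}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $D$ consist of $t_1,\ldots,t_n$ and the atoms of $\mu$. Write
$(W(s))_{s\in D}\eqd(\langle a_s,N\rangle)_{s\in D}$, where $a_s\in\R^m$ and $N$ is standard normal
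in $\R^m$, with density $\varphi$, and independent of $T$. Then $|a_s|^2=\sigma^2(s)$ and
$|a_s-a_t|^2=2\gamma(s-t)$. The formula $\varphi(x-a)/\varphi(x)=\ex^{\langle a,x\rangle-|a|^2/2}$,
with $a=a_s$ and with $a=a_s-a_t$, and \eqref{eq:shift} give, for each $t\in D$,
\begin{equation}\label{eq:ratios}
\big(\ex^{X(s)}\big)_{s\in D}\eqd\Big(\frac{\varphi(N-a_s)}{\varphi(N)}\Big)_{s\in D}\,,\qquad
\big(\ex^{Z^t(s)}\big)_{s\in D}\eqd\Big(\frac{\varphi(N+a_t-a_s)}{\varphi(N)}\Big)_{s\in D}\,.
\end{equation}
In terms of
\[
g(x)=\max_{j\le n}\ex^{-y_j}\varphi(x-a_{t_j})\,,\qquad q(x)=\sum_{s\in D}\mu(\{s\})\,\varphi(x-a_s)\,,
\]
the left and right sides of \eqref{eq:key} are therefore
\[
\E\,\frac{\min\{g,cq\}(N+a_T)}{q(N+a_T)}\qquad\text{and}\qquad
\E\,\frac{\min\{g,cq\}(N)}{\varphi(N)}\,.
\]
But $q$ is the density of $N+a_T$ and $\varphi$ is the density of $N$, so both equal
$\int_{\R^m}\min\{g,cq\}\,dx$.
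\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U_1=T,U_2,U_3,\ldots$ be iid with law $\mu$, independent of $(W,Z)$, and put
$S_k(f)=k^{-1}\sum_{\ell\le k}\ex^{f(U_\ell)}$. Fix $c<\infty$. Apply Lemma~\ref{lem:finite} to the
empirical measure of $U_1,\ldots,U_k$, conditionally on these points, and take expectations:
\[
\frac1k\sum_{\ell=1}^k\E\min\Big\{\frac{M(Z^{U_\ell})}{S_k(Z^{U_\ell})},\,c\Big\}
=\E\min\big\{M(X),\,c\,S_k(X)\big\}\,.
\]
By symmetry, each of the $k$ expectations on the left equals the first one, in which $U_1=T$.
The strong law of large numbers, applied conditionally on $(W,Z,T)$, shows that
$S_k(Z^T)\to S(Z^T)$ and $S_k(X)\to S(X)$ almost surely. The two minima are bounded by $c$ and by
$M(X)$, respectively, so dominated convergence gives \eqref{eq:key} for $\mu$ itself. Letting
$c\uparrow\infty$, we obtain by monotone convergence
\[
\E\,\frac{M(Z^T)}{S(Z^T)}=\E M(X)\,.
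\]
The $T_i$ may be taken to be iid marks with law $\mu$, independent of $(V_i)$. By
Lemma~\ref{lem:void}, used with copies of $Z^T-\log S(Z^T)$ and with copies of $X$, the last display
says that
\[
\Pro\big(\zeta(t_j)\le y_j\ \text{for all } j\le n\big)=\Pro\big(\eta(t_j)\le y_j\ \text{for all } j\le n\big)\,.\qedhere
\]
\end{proof}

\end{document}
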